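# Convergent approximation of slow and fast dynamics at optimal order by a chain Relaxation Redistribution Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linearized Relaxation Redistribution Method (RRM) locates a point of a slow invariant manifold (SIM) as the steady state of a fictitious ODE system. Its error is of second order in the time-scale ratio $\epsilon$. We derive a fictitious dynamics for a pivot and $m$ neighbors that removes this limit. Its right-hand side needs $m+1$ values of the vector field, whatever the dimension of the SIM. Under a cone condition, the steady state is globally exponentially stable at a rate independent of $m$, and it tends to the exact SIM as $m\to\infty$ at fixed separation of scales. For analytic singularly perturbed systems, the error is at most $k!\,(C\epsilon)^k$ for every $1\le k\le m+1$. Apart from the value of $C$, no method based on $m+1$ samples can guarantee an error below $(m+1)!\,(C\epsilon)^{m+1}$ for all such systems. Companion equations give the fast subspace to order $m+1$, and an exactly solvable model serves as a benchmark.

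## 1. Introduction

Detailed models of combustion and biochemistry involve many variables and widely separated time scales. After a short transient, their trajectories follow a low-dimensional slow invariant manifold. Model reduction requires the point of this manifold that corresponds to given macroscopic variables, together with the directions of fast relaxation [1].

Chiavazzo [2] turned this task into the integration of a small ODE system, the linearized RRM. Its steady states have the accuracy of the intrinsic low-dimensional manifold (ILDM), whose error is $O(\epsilon^2)$ [3]. Higher orders were left open in [2], and stability was observed but not proved. A later quadratic version uses at least $q(q+3)/2$ neighbors for a $q$-dimensional SIM [4].

More accurate methods form two families. The first contains computational singular perturbation [5], the zero-derivative principle [6,7] and iterations of the invariance equation [8,9]. These reach any order in $\epsilon$, and exponentially small errors have been proved for analytic systems when the iteration is stopped at a suitable order [8]. They rely on repeated differentiation, nested differences or accurate time integration. They also reproduce an asymptotic series that generally diverges, and the zero-derivative iteration with exact derivatives can be unstable for complex fast eigenvalues [7]. The second family solves a Lyapunov–Perron, boundary value or variational problem along a trajectory [10–13]. It can converge at fixed $\epsilon$, but it discretizes a time interval whose length and resolution must be matched to the required accuracy.

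Here we construct one ODE system, the *chain RRM*, that has the advantages of both families. Let $\mathcal F$ parameterize the SIM and let $\mathcal F_m$ be the steady pivot of a chain with $m$ neighbors. We prove that:

- the steady state attracts every initial chain with the prescribed macrostate, at a rate independent of $m$;
- $\mathcal F_m\to\mathcal F$ without any small parameter, in particular throughout the range of the sharp spectral gap condition;
- for analytic singularly perturbed systems, $|\mathcal F_m-\mathcal F|\le\min_{1\le k\le m+1}k!\,(C\epsilon)^k$, so no optimal stopping order has to be found;
- the order $m+1$ and the factor $(m+1)!$ are optimal for $m+1$ samples of the vector field.

To our knowledge, the lower bound is new, and no earlier method has been shown to attain it while also converging at fixed $\epsilon$.

Several ingredients are borrowed. Quadratic cones and weighted energy estimates come from the theory of inertial manifolds [14–16]. Laguerre approximation was used for stable manifolds of equilibria by Moore [17], and Laguerre–Radau collocation for initial value problems by Guo et al. [18]. Reflecting some components of a flow in order to stabilize a saddle is familiar from gentlest ascent dynamics [19].

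Section 2 fixes the assumptions. The governing equations are obtained in Sections 3.1 and 3.2, and their accuracy is established in Section 3.3. Sections 3.4 and 3.5 treat initialization and stability. Section 4 contains the benchmark, and Section 5 concludes.

## 2. Background

Consider the system

$$\frac{dY}{dt}=f(Y),\qquad Y\in\mathbb R^n, \tag{1}$$

with Jacobian $J$. As in [2], macrostates are $\xi=BY\in\mathbb R^q$, and $A$ is an $n\times q$ matrix with $BA=I$. When its relaxation time tends to zero, the linearized RRM reads $\dot Y=(I-AB)f$, $\dot A=(I-AB)JA$. Below, $A$ is kept fixed and need only be a rough guess of the tangent space.

### 2.1. Slow invariant manifolds

Set

$$P=AB,\qquad R=I-2P,\qquad Q(E)=\langle RE,E\rangle=|(I-P)E|^2-|PE|^2, \tag{2}$$

in an inner product that makes $P$ orthogonal. Then $R$ is a self-adjoint isometry. We assume that $f$ has global Lipschitz constant $\ell$ and satisfies the *cone condition*

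$$\langle R(Y-Z),\,f(Y)-f(Z)+\gamma(Y-Z)\rangle\le-\mu|Y-Z|^2 \tag{3}$$

for all $Y,Z$, with $0<\mu\le\gamma$. The rate $\gamma$ separates slow from fast motions.

For example, let $f=-\Lambda Y+g(Y)$, where $\Lambda$ is symmetric with eigenvalues $0\le\lambda_1\le\dots\le\lambda_n$, and let $P$ project onto the first $q$ modes. Then (3) holds with $\gamma=(\lambda_q+\lambda_{q+1})/2$ and $\mu=(\lambda_{q+1}-\lambda_q)/2-\operatorname{Lip}g$. Positivity of $\mu$ is the spectral gap condition, which is known to be sharp [15,16].

We recall the classical construction of the SIM, because its estimates are needed later. For curves on $s\le0$, define

$$\|z\|^2=2\gamma\int_{-\infty}^0e^{2\gamma s}|z(s)|^2\,ds, \tag{4}$$

and let $\|\cdot\|_T$ be the same expression over $[-T,0]$. Let $y$ solve (1), let $z$ be any $C^1$ curve, and put $E=y-z$ and $d=f(z)-z'$. By (3),

$$\big(e^{2\gamma s}Q(E)\big)'\le2e^{2\gamma s}\big(-\mu|E|^2+|E||d|\big).$$

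Integration gives

$$\gamma Q(E(0))-\gamma e^{-2\gamma T}Q(E(-T))+\mu\|E\|_T^2\le\|E\|_T\|d\|_T. \tag{5}$$

For two solutions that start in $\operatorname{im}P$ at time $-T$, (5) yields $|PE(0)|\ge e^{-\gamma T}|E(-T)|$. The map $y(-T)\mapsto Py(0)$ on $\operatorname{im}P$ is thus injective with closed range, and it is onto by invariance of domain. So for every $\xi$ there is a solution $y_T$ with $y_T(-T)\in\operatorname{im}P$ and $By_T(0)=\xi$.

Taking $z\equiv A\xi$ in (5) bounds $y_T(0)$ and $\|y_T\|_T$ uniformly in $T$. A subsequence therefore converges to a solution $y$ with $By(0)=\xi$ and $\|y\|<\infty$.

Now let $z$ have finite norm and $Bz(0)=\xi$. Then $Q(E(0))=|E(0)|^2$, and the second term of (5) tends to zero along a sequence $T\to\infty$. Hence

$$|y(0)-z(0)|\le K\,\|f(z)-z'\|,\qquad K=\frac1{2\sqrt{\gamma\mu}}. \tag{6}$$

In particular $y$ is unique, and we define $\mathcal F(\xi)=y(0)$. The image of $\mathcal F$ is the SIM. It is invariant because time shifts preserve finiteness of (4). The map $\mathcal F$ is Lipschitz because (5) gives $Q(E(0))\le0$ for two solutions of finite norm.

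Existence, uniqueness and (6) hold with the same proof for a continuous field $f(s,Y)$, provided that $f(s,0)$ is bounded and the assumptions are uniform in $s$.

### 2.2. Singularly perturbed systems

Let $f_0,f_1$ be smooth and

$$f=f_0+\epsilon f_1. \tag{7}$$

Suppose that $f_0$ vanishes on a manifold $Y=h_0(\xi)$, with $Bh_0(\xi)=\xi$. Put $Y^*=h_0(\bar\xi)$ and $A^*=\partial_\xi h_0(\bar\xi)$. Assume that $J^*=\partial_Yf_0(Y^*)$ has $n-q$ eigenvalues with real part below $-\lambda<0$. These may be complex, and the variables $\xi$ need not be slow.

Fenichel's theorem [20] states the following. For any prescribed finite smoothness and small $\epsilon\ge0$, there are local maps $h(\xi,\epsilon)$ and $\phi(Y,\epsilon)$ of that smoothness such that $h(\cdot,0)=h_0$, $Bh=\xi$ and $\phi(h)=\xi$. The image of $h$ is locally invariant, with reduced dynamics $\dot\xi=\epsilon G(\xi,\epsilon)$, and $(\partial_Y\phi)f=\epsilon G(\phi,\epsilon)$. The level sets of $\phi$ are the fast fibers.

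Every such system satisfies (3) after a cut-off. Fix $\gamma\in(0,\lambda)$ and put $\mu=\frac12\min(\gamma,\lambda-\gamma)$. Let $Y^c$ be within $r/2$ of $Y^*$, and let $A$ and $J^c$ be within $\delta$ of $A^*$ and $J^*$. Take a smooth radial map $\pi$ with bounded derivatives and Euclidean Lipschitz constant one, equal to the identity on the ball of radius $r$ about $Y^c$, with values in the ball of radius $2r$. Set

$$\hat f(Y)=f(\pi(Y))+J^c\,(Y-\pi(Y)). \tag{8}$$

We claim that, for small $r,\delta,\epsilon$, this field satisfies (3) and also

$$\langle Y-Z,\hat f(Y)-\hat f(Z)\rangle\le(\gamma-\mu)|Y-Z|^2. \tag{9}$$

Since $J^*A^*=0$, the restriction $N$ of $(I-A^*B)J^*$ to $\ker B$ carries the fast eigenvalues. Choose an inner product on $\ker B$ with $\langle v,Nv\rangle\le-\lambda|v|^2$. Extend it by $|Y|^2=\kappa^2|BY|^2+|(I-AB)Y|^2$, where $\kappa$ is so small that $\kappa|BJ^*v|\le\mu|v|$ on $\ker B$. For $A=A^*$ and $Y=A^*\xi+v$,

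$$\langle RY,(J^*+\gamma)Y\rangle\le-(\lambda-\gamma)|v|^2-\gamma\kappa^2|\xi|^2+\mu\kappa|\xi||v|\le-\tfrac32\mu|Y|^2,$$

and likewise $\langle Y,J^*Y\rangle\le\frac12\mu|Y|^2$. Thus the linear field $J^*Y$ satisfies (3) and (9) with a margin $\mu/2$. Both forms depend continuously on $A$, and $\hat f(Y)-J^*Y$ has Lipschitz constant $O(r+\delta+\epsilon)$. This proves the claim.

For systems (7) we fix such $r,\delta$ and write $f$ for $\hat f$. Inside the ball of radius $r$, the manifold $\mathcal F$ is exactly locally invariant for the original field.

## 3. Chain Relaxation Redistribution Method

### 3.1. Slow subspace

The invariance equation involves the derivative of $\mathcal F$ in one direction only, that of the reduced flow. We therefore place all neighbors of the pivot along its own past trajectory.

Let $L_m$ be the Laguerre polynomial, and let $0=x_0<x_1<\dots<x_m$ be the zeros of $xL_{m+1}'(x)$. Put

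$$s_j=-\frac{x_j}{2\gamma},\qquad w_j=\frac1{(m+1)L_m(x_j)^2}. \tag{10}$$

The $x_j,w_j$ form the Gauss–Radau rule for $e^{-x}dx$ on $[0,\infty)$. Its remainder is a positive multiple of a derivative of order $2m+1$ [21]. Therefore

$$\sum_jw_jx_j^i\le i!\quad\text{for all }i\ge0,\qquad\text{with equality for }i\le2m. \tag{11}$$

A *chain* is an array $Y=(Y_0,\dots,Y_m)$ of states, with pivot $Y_0$. We identify it with the polynomial $p$ of degree at most $m$ such that $p(s_j)=Y_j$. Then $p'(s_i)=(DY)_i$, where

$$D_{00}=\gamma m,\qquad D_{jj}=-\gamma\ \ (j\ge1),\qquad D_{ij}=\frac{L_m(x_i)}{L_m(x_j)(s_i-s_j)}\ \ (i\ne j). \tag{12}$$

The defect of the chain is $\Delta_j=f(Y_j)-(DY)_j$. Its first term relaxes a node, and its second term moves the node back along the chain. The *governing equations of the chain RRM* are

$$\boxed{\ \frac{dY_0}{dt}=(I-AB)\,\Delta_0,\qquad\frac{dY_j}{dt}=(I-2AB)\,\Delta_j,\quad j=1,\dots,m.\ } \tag{13}$$

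They conserve $\xi=BY_0$. For $m=0$ they reduce to the pivot equation of [2] with $A$ frozen. We abbreviate them as $\dot Y=S\Delta(Y)$, where $S$ acts as $I-P$ at the pivot and as $R$ elsewhere.

Define $(Y,Z)_m=\sum_jw_j\langle Y_j,Z_j\rangle$, with norm $\|\cdot\|_m$. Let $E$ be a chain with polynomial $p$ and with $PE_0=0$. Then $(E,SZ)_m=(RE,Z)_m$ for every $Z$. Since the quadrature is exact in degree $2m$,

$$(E,S(D+\gamma)E)_m=\gamma\int_{-\infty}^0\big(e^{2\gamma s}Q(p)\big)'ds=\gamma|E_0|^2. \tag{14}$$

Take two chains with $BY_0=BZ_0$ and put $E=Y-Z$. Applying (3) at each node and subtracting (14), we obtain

$$\big(E,\,S\Delta(Y)-S\Delta(Z)\big)_m\le-\mu\|E\|_m^2-\gamma|E_0|^2. \tag{15}$$

So the flow of (13) contracts the affine space $BY_0=\xi$ at rate $\mu$, for every $m$. It has exactly one steady state $Y^{ss}$ there, and we define $\mathcal F_m(\xi)=Y_0^{ss}$.

With $Y=Y^{ss}$, (15) gives $\mu\|E\|_m^2+\gamma|E_0|^2\le\|E\|_m\|S\Delta(Z)\|_m$. Every chain $Z$ with $BZ_0=\xi$ therefore satisfies

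$$|\mathcal F_m(\xi)-Z_0|\le K\|S\Delta(Z)\|_m,\qquad\|Y^{ss}-Z\|_m\le\mu^{-1}\|S\Delta(Z)\|_m. \tag{16}$$

Moreover $\|S\Delta\|_m\le\|\Delta\|_m$. The constant $K$ is the same as in (6), so the discretization loses no stability. These arguments also cover fields that depend on $s$.

### 3.2. Fast subspace

Assume in addition that $f$ satisfies (9) and that $J$ is Lipschitz. Let $e(t)$ solve the variational equation along the forward trajectory of $\mathcal F(\xi)$. The *fast subspace* $V$ consists of those $e(0)$ for which $\int_0^\infty e^{2\gamma t}|e(t)|^2dt<\infty$. We obtain it from two more applications of (13).

First, (9) is the cone condition for the field $-f$ with $P=I$. So the forward trajectory in reversed time, defined by $X'=-f(X)$ and $X(0)=\mathcal F(\xi)$, has finite norm (4).

Second, the field $J^Tw$ satisfies (3) with projector $P^T$ in the dual inner product. To check this, let $H$ be the Gram matrix, so that $HR=R^TH$, and put $w=HRe$. Then

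$$w^TH^{-1}R^T(J^T+\gamma)w=\langle Re,(J+\gamma)e\rangle\le-\mu|e|^2=-\mu\,w^TH^{-1}w.$$

By Section 2.1, there is a unique $n\times q$ solution of finite norm to

$$W'=J(X(s))^TW,\qquad A^TW(0)=I. \tag{17}$$

We claim that $V=\ker W(0)^T$. The product $W(-t)^Te(t)$ is constant. For $e(0)\in V$ it is integrable on $(0,\infty)$ by Cauchy–Schwarz, so it vanishes. Conversely, the solutions with $Pe(T)=0$ form a space of dimension $n-q$, on which (3) gives $2\mu\int_0^Te^{2\gamma t}|e|^2dt\le|e(0)|^2$. A subsequential limit of these spaces as $T\to\infty$ lies in $V$. Hence $\dim V\ge n-q$, which proves the claim.

The corresponding chain equations are

$$X_0=\mathcal F_m(\xi),\qquad\frac{dX_j}{dt}=f(X_j)+(DX)_j,\quad j\ge1, \tag{18}$$

and, with $\Gamma_j=J(X_j^{ss})^TW_j-(DW)_j$ and $A^TW_0=I$,

$$\frac{dW_0}{dt}=(I-AB)^T\Gamma_0,\qquad\frac{dW_j}{dt}=(I-2AB)^T\Gamma_j,\quad j\ge1. \tag{19}$$

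Both are instances of (13), so both contract at rate $\mu$. The computed fast subspace is $V_m=\ker(W_0^{ss})^T$.

### 3.3. Stationary solutions of the chain RRM equations

Each upper bound below follows by inserting a suitable polynomial into (16).

**Result 1 (convergence at fixed separation).** *Under the assumptions of Section 2.1, $\mathcal F_m\to\mathcal F$ uniformly on bounded sets. If $f$ has bounded continuous derivatives of orders $1,\dots,k+1$, where $k\ge1$ and $(k+1)(\gamma-\mu)<\gamma$, then $|\mathcal F_m(\xi)-\mathcal F(\xi)|=O(m^{-k/2})$.*

*Proof.* Let $y$ be the backward trajectory of $\mathcal F(\xi)$, and fix a polynomial $p$ with $p(0)=y(0)$. By (11), each moment of the quadrature measures is eventually that of $e^{-x}dx$, a measure determined by its moments. The quadrature sums therefore converge for every continuous function of polynomial growth. By (16),

$$\limsup_{m\to\infty}|\mathcal F_m(\xi)-\mathcal F(\xi)|\le K\|f(p)-p'\|\le K(1+\ell/\gamma)\,\|p'-y'\|.$$

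The last step uses $\gamma\|E\|\le\|E'\|$ for $E(0)=0$, which follows by integrating $(e^{2\gamma s}|E|^2)'$. Polynomials are dense for the norm (4), so the right side can be made arbitrarily small.

Next, translate the steady chain for $\xi$ by $A(\tilde\xi-\xi)$ and apply (16) at $\tilde\xi$. This gives $|\mathcal F_m(\tilde\xi)-\mathcal F_m(\xi)|\le(1+K\ell)|A(\tilde\xi-\xi)|$ for all $m$. The convergence is thus uniform on bounded sets.

For the rate, choose $a>\gamma-\mu$ and $\beta$ with $(k+1)a<\beta<\gamma$. Since $|Q(E)|\le|E|^2$, condition (3) also holds with $(a,\mu-\gamma+a)$ in place of $(\gamma,\mu)$. By uniqueness it produces the same $y$. Then $e^{2as}|y|^2$ has an integrable derivative, so $|y|+|y'|\le Ce^{a|s|}$. Repeated differentiation of (1) gives $|y^{(i)}|\le Ce^{(i-1)a|s|}$ for $2\le i\le k+2$.

Let $g(x)=y''(-x/2\beta)$ have Laguerre coefficients $g_i$. The standard inequality [22]

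$$\sum_{i\ge k}\frac{i!}{(i-k)!}|g_i|^2\le\int_0^\infty x^k|g^{(k)}|^2e^{-x}dx<\infty$$

shows that truncation at degree $m-2$ has error $O(m^{-k/2})$ in $L^2(e^{-x}dx)$. Let $p''$ be this truncation, with $p(0)=y(0)$ and $p'(0)=y'(0)$. Cauchy–Schwarz gives $|p-y|+|p'-y'|\le Cm^{-k/2}e^{\beta|s|}$. Finally, (11) implies $\sum_jw_je^{2\beta|s_j|}\le(1-\beta/\gamma)^{-1}$, and (16) applies. ∎

**Result 2 (order of accuracy).** *In the setting of Section 2.2, $\mathcal F_m(\xi)=h(\xi,\epsilon)+O(\epsilon^{m+1})$ near $\bar\xi$ for each $m$. If the original $f_0,f_1$ are analytic, there are $C,\rho,\epsilon_0>0$, independent of $m$, such that*

$$|\mathcal F_m(\xi)-\mathcal F(\xi)|\le\min_{1\le k\le m+1}k!\,(C\epsilon)^k \tag{20}$$

*for all $m\ge0$, $|\xi-\bar\xi|\le\rho$ and $0<\epsilon\le\epsilon_0$. With $c=1/(eC)$, the error is at most $e^{1-c/\epsilon}$ for every $m\ge c/\epsilon$.*

*Proof.* The trajectory $z$ through $h(\xi,\epsilon)$ is a smooth function of $(\epsilon s,\epsilon)$. Let $p$ be its Taylor polynomial of degree $m$ in $s$. At the nodes, $p-z$ and $p'-z'$ are $O(\epsilon^{m+1})$, so (16) proves the first assertion.

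For (20), we first continue $y$ to a complex disc of radius proportional to $1/\epsilon$. The map $h_0$ is analytic by the implicit function theorem. Use the coordinates $\xi=BY$ and $v=Y-h_0(BY)\in\ker B$. On the complex set $U=\{|\xi-\bar\xi|\le3\rho,\ |v|\le\rho\}$, the original equations satisfy

$$|\xi'|\le C_0(|v|+\epsilon),\qquad|v'-Nv|\le C_0(\rho|v|+\epsilon), \tag{21}$$

with $C_0$ independent of small $\rho$. Choose $\rho$ such that $C_0\rho\le\lambda/4$ and the cut-off is inactive at the real points of $U$.

Applying (6) to the constant curve $h_0(\xi)$ shows that $|v|=O(\epsilon)$ on the SIM over $|\xi-\bar\xi|\le3\rho$. By (21), $|\xi'|=O(\epsilon)$ there. Hence $y$ stays over $|\xi-\bar\xi|\le2\rho$ during $[-T,0]$, where $T=c_0/\epsilon$ and $c_0$ is small.

Choose $\vartheta\in(0,\pi/2)$ such that $\operatorname{Re}\langle v,e^{i\theta}Nv\rangle\le-\frac34\lambda|v|^2$ for $|\theta|\le\vartheta$. Continue $y$ along the rays $s=-T+te^{i\theta}$. While it stays in $U$,

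$$\frac{d|v|}{dt}\le-\frac\lambda2|v|+C_0\epsilon,$$

so $|v|$ and $|d\xi/dt|$ remain $O(\epsilon)$. For small $c_0$ and $\epsilon$, the solution cannot leave $U$ before $t=2T$. Thus $y$ is holomorphic in a sector containing the disc $|s|\le\sigma=\frac12T\sin\vartheta$, with a bound $|y|\le M$ independent of $\epsilon$.

Let $p$ be the Taylor polynomial of $y$ of degree $k-1\le m$, and put $u=2|s|/\sigma$. The $i$-th Taylor coefficient is at most $M\sigma^{-i}$. Summing these bounds gives

$$|y-p|\le Mu^k,\quad|y'-p'|\le4Mu^{k-1}/\sigma\qquad(u\le1),$$

$$|p|\le2Mu^k,\quad|p'|\le4Mu^{k-1}/\sigma\qquad(u\ge1).$$

In the first range use $f(y)=y'$, and in the second use $|f(p)|\le|f(0)|+\ell|p|$. On the whole half-line $s\le0$ we obtain

$$|f(p)-p'|\le C_1\big(u^k+u^{k-1}/\sigma\big).$$

At the nodes, $u_j=x_j/(\gamma\sigma)$. By (11), for all $i$ and all $m$,

$$\Big(\sum_jw_ju_j^{2i}\Big)^{1/2}\le\frac{\sqrt{(2i)!}}{(\gamma\sigma)^i}\le i!\Big(\frac2{\gamma\sigma}\Big)^i.$$

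Since $1/\sigma$ is proportional to $\epsilon$, (16) yields (20). For the last assertion, take $\epsilon_0\le c$ and $k=\lfloor c/\epsilon\rfloor$, and use $k!\le k^k$. ∎

We next show that (20) is sharp, by an adversary argument of the kind used in information-based complexity [23]. Say that a deterministic method *uses $\nu$ samples* if its answer for $f$ comes with $\nu$ states, such that every admissible field agreeing with $f$ at those states receives the same answer. The states may be chosen adaptively or implicitly. Once its parameters are fixed, the chain RRM uses $m+1$ samples, because its steady state is unique.

Consider, on $|\xi|\le1$, the systems

$$\dot\xi=\epsilon,\qquad\dot v_i=-\lambda_iv_i+g_i(\xi),\qquad\lambda_i=1+i/\nu,\quad i=0,\dots,\nu. \tag{22}$$

Here $g$ is a polynomial whose Euclidean norm on the complex unit disc is at most a fixed small $\delta$. The SIM is

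$$v_i(\xi)=\int_0^\infty e^{-\lambda_it}g_i(\xi-\epsilon t)\,dt,$$

and a cut-off changes $v(0)$ by an amount exponentially small in $1/\epsilon$. The same $A,Y^c,J^c,r,\gamma$ serve for all $g$. All norm bounds in the proof of Result 2 are uniform in $g$ and $\nu$, and so is the constant in (20).

**Result 3 (optimality).** *For every $\epsilon>0$ and every method using $\nu$ samples, there is a system (22) on which its error at $\xi=0$ is at least*

$$\frac\delta2\,\nu!\,\Big(\frac\epsilon{16e}\Big)^\nu. \tag{23}$$

*Proof.* Apply the method to $g=0$, and let $\xi_1,\dots,\xi_\nu$ be the macrostates of its samples. The polynomial $b(\xi)=\delta\,2^{-\nu}\prod_j(\xi-\xi_j)$ is bounded by $\delta$ on the unit disc. If one component $g_i$ is replaced by $\pm b$, the answer is unchanged, whereas the true value becomes

$$v_i(0)=\pm\,\delta\,(-\epsilon/2)^\nu\,\nu!\,\lambda_i^{-\nu-1}\chi(\lambda_i).$$

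Here $\chi$ is a polynomial of degree at most $\nu$, independent of $i$, with $\chi(0)=1$. Lagrange interpolation at $\lambda_0,\dots,\lambda_\nu$ gives

$$1\le\max_i|\chi(\lambda_i)|\sum_{j=0}^\nu\frac{(2\nu)^\nu}{j!\,(\nu-j)!}\le(4e)^\nu\max_i|\chi(\lambda_i)|.$$

Choose the maximizing $i$. Since $\lambda_i\le2$, $|v_i(0)|$ is at least (23). For one of the two signs, so is the error. ∎

**Result 4 (fast subspace).** *Under the assumptions of Section 3.2, $V_m\to V$. In the setting of Section 2.2, for each $m$, $V_m$ is within $O(\epsilon^{m+1})$ of the tangent space to the fast fiber at $h(\xi,\epsilon)$.*

*Proof.* Let $p$ and $Z$ be vector and matrix polynomials of degree at most $m$, with $A^TZ(0)=I$. Apply (16) to (18), after translating $p$ to the correct pivot, and to each column of (19). With dual norms in the second line,

$$\|X^{ss}-p\|_m\le\mu^{-1}\|p'+f(p)\|_m+(1+\ell/\mu)\,|\mathcal F_m(\xi)-p(0)|, \tag{24}$$

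$$|W_0^{ss}-Z(0)|\le K\|Z'-J(p)^TZ\|_m+K\big\|(J(X^{ss})-J(p))^TZ\big\|_m. \tag{25}$$

Because $J$ is bounded and Lipschitz, the square of the last norm is at most $C\|X^{ss}-p\|_m\,\||Z|^2\|_m$. The same inequality holds for the norm (4).

Take $p(0)=X(0)$ and $Z(0)=W(0)$. As in Result 1, let first $m\to\infty$, then $\|p'-X'\|\to0$, and finally $\|Z'-W'\|\to0$. This gives $W_0^{ss}\to W(0)$, and hence $V_m\to V$.

For the order, let $X$ be the reversed trajectory through $h(\xi,\epsilon)$. Differentiating $(\partial_Y\phi)f=\epsilon G(\phi,\epsilon)$ shows that $W=(\partial_Y\phi(X))^T\Psi$ solves (17) when

$$\Psi'=\epsilon(\partial_\xi G)^T\Psi,\qquad\Psi(0)=\big((\partial_Y\phi)A\big)^{-T}.$$

The inverse exists because $(\partial_Y\phi)A^*=I$ at $Y^*$ for $\epsilon=0$. Both $X$ and $W$ are smooth functions of $(\epsilon s,\epsilon)$. Take their Taylor polynomials for $p$ and $Z$. By Result 2 and the Lipschitz bound on $J$, every term in (24) and (25) is $O(\epsilon^{m+1})$. Finally, $\ker W(0)^T=\ker\partial_Y\phi$ is the tangent space to the fiber. ∎

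### 3.4. Initialization

Any state $Y^1$ with $BY^1=\xi$ gives an admissible initial chain $Y_j=Y^1$. For (18) and (19), one may start from $X_j=\mathcal F_m(\xi)$ and $W_j=B^T$. Linear conservation laws are handled by working in the corresponding affine subspace.

For systems (7), the data $Y^c,A,J^c$ need only a fixed accuracy, independent of $\epsilon$ and $m$. The steady state of the linearized RRM and its Jacobian are a natural choice. After this single preparation, (13) requires no derivative of $f$. Any $\gamma\in(0,\lambda)$ is allowed, and $\gamma=\lambda/2$ maximizes the rate $\mu$ of Section 2.2. The adapted inner product enters only the analysis and is not needed to integrate the equations.

### 3.5. Stability and adaptive choice of the order

By (16), the constant initial chain is within $|f(Y^1)|/\mu$ of $Y^{ss}$. Since $w_0=1/(m+1)$, (15) gives

$$|Y_0(t)-\mathcal F_m(\xi)|\le\sqrt{m+1}\;e^{-\mu t}\,|f(Y^1)|/\mu. \tag{26}$$

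Also by (16), errors of size $\eta$ in the values of $f$ move the steady pivot by at most $K\eta$, for every $m$.

This uniformity survives time discretization. Consider the forward–backward scheme [24]

$$Y^{k+1}=Y^k+\tau S\big[f(Y^k)+\gamma Y^k-(D+\gamma)Y^{k+1}\big]. \tag{27}$$

By (14), its linear implicit step is uniquely solvable and does not increase distances between chains with the same $\xi$. That step involves only two constant scalar matrices of size at most $m+1$. By (3), the explicit step multiplies squared distances by at most $1-2\tau\mu+\tau^2(\ell+\gamma)^2$. With $\tau=\mu/(\ell+\gamma)^2$, the contraction factor is $\sqrt{1-\mu^2/(\ell+\gamma)^2}$, independently of $m$.

Finally, if $p$ is the polynomial of any computed chain with $Bp(0)=\xi$, then (6) gives

$$|p(0)-\mathcal F(\xi)|\le K\|f(p)-p'\|. \tag{28}$$

When $K$ and the inner product are known, this one-dimensional integral provides an acceptance test for the chosen order and integration time.

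## 4. Benchmark

Consider

$$\dot\xi=\epsilon,\qquad\dot v=-v+g(\xi), \tag{29}$$

where $g$ is Lipschitz and equals $1/(1-\xi)$ for $\xi\le\frac12$. Take $B=A^T=(1,0)$ and $\gamma=\frac12$. Condition (3) holds with $\mu=\frac14$ for the squared norm $\kappa^2\xi^2+v^2$, when $\kappa\ge2\operatorname{Lip}g$. At $\xi=0$ the SIM has the value

$$v^*=\int_0^\infty\frac{e^{-x}}{1+\epsilon x}\,dx.$$

The Chapman–Enskog expansion, the iteration of the invariance equation and the zero-derivative condition $d^{m+1}v/dt^{m+1}=0$ all give the partial sum $\sum_{i\le m}i!\,(-\epsilon)^i$. The linearized RRM gives $1-\epsilon$, which is the case $m=1$. By Jensen's inequality, the absolute error of the partial sum is

$$\epsilon^{m+1}\int_0^\infty\frac{x^{m+1}e^{-x}}{1+\epsilon x}\,dx\ \ge\ \frac{(m+1)!\,\epsilon^{m+1}}{1+(m+2)\epsilon}. \tag{30}$$

This diverges as $m\to\infty$ for every $\epsilon>0$.

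At the steady state of (13), the slow components are $\xi_j=-\epsilon x_j$, and the fast polynomial satisfies $p'+p=g(\xi_j)$ at all nodes. Summing with the weights $w_j$ gives

$$v_m=p(0)=\sum_j\frac{w_j}{1+\epsilon x_j}.$$

Put $\omega(x)=xL_{m+1}'(x)^2$. The polynomial $[1-\omega(x)/\omega(-1/\epsilon)]/(1+\epsilon x)$ has degree $2m$ and equals $1/(1+\epsilon x)$ at the nodes. Its integral against $e^{-x}$ is therefore $v_m$. Since $\int_0^\infty\omega e^{-x}dx=m+1$, we obtain

$$0<v_m-v^*\le(m+1)\,\epsilon\left[\sum_{i=0}^m\binom{m+1}{i+1}\frac{\epsilon^{-i}}{i!}\right]^{-2}. \tag{31}$$

For every $\epsilon>0$, this tends to zero faster than any power of $m$. For fixed $m$ it is $O(\epsilon^{2m+1})$, because the only fast rate equals $2\gamma$. This is consistent with Result 3, which uses several distinct fast rates.

For example, at $\epsilon=\frac14$ the right side of (30) is smallest at $m=3$, where it equals $1/24$. No partial sum is more accurate than that. By (31), the chain RRM has error at most $1/72$ with one neighbor, and at most $9/44944\approx2\times10^{-4}$ with three.

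## 5. Conclusions and outlook

The chain equations (13) retain the form of the linearized RRM, a fictitious ODE system whose steady state gives a point of the SIM. Each added neighbor raises the guaranteed order by one, at the cost of one more value of $f$ and for any manifold dimension. This exchange is optimal in the worst case. The same equations are stable uniformly in the order and converge to an exact invariant manifold, even when its asymptotic series diverges. Equations (18) and (19) give the fast subspace with the same order, stability and convergence.

The results have three limitations. The lower bound counts the samples that determine the answer, rather than the evaluations spent in reaching the steady state, and it uses systems with $m+2$ fast modes. The general rate proved at fixed $\epsilon$ is algebraic, so a high-order boundary value solver may be preferable at very tight tolerances. All results are analytical, and performance on detailed reaction mechanisms remains to be tested.

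A natural next step is to let $A$ vary along the chain, which could enlarge the region covered by one cut-off on strongly curved manifolds.
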